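# The Price of Slowly Vanishing Step-Sizes in Nonlinear Stochastic Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stochastic approximation (SA) with step-size $\alpha_n=\alpha_0n^{-\rho}$ converges for every $\rho\in(0,1)$. Lauand and Meyn proved this for parameter dependent Markovian noise, and bounded the mean-squared error (MSE) of the Polyak–Ruppert average by $O(\max\{\alpha_n^2,1/n\})$. They identified its bias and covariance for linear recursions, and asked about the nonlinear case. For nonlinear recursions that are smooth at the root, the following are obtained here for every $\rho\in(0,1)$.

- The average has the optimal asymptotic covariance $\Sigma^{\rm PR}$ and satisfies a central limit theorem about its mean. Its bias has an expansion in powers of $\alpha_n$.
- Fit a polynomial in $\alpha_k$ to the iterates of a single run, and take the intercept. This estimate has MSE of order $1/n$, and asymptotic covariance $\kappa(\rho)\Sigma^{\rm PR}$ with $\kappa(\rho)=\prod_{1\le j\le 1/(2\rho)}\big(\frac1{j\rho}-1\big)^2$.
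- In the local minimax sense, no function of the trajectory improves on $\kappa(\rho)$.

A Taylor approximation at the root with remainder of order $q>1/\rho$ is enough, and this threshold is exact for the covariance limit. If the noise does not depend on the parameter, a Lipschitz derivative gives the covariance limit for all $\rho$.

## 1 Introduction

Stochastic approximation estimates the root $\theta^*$ of a function $\bar f:\mathbb R^d\to\mathbb R^d$ from noisy evaluations, through the recursion
$$\theta_{n+1}=\theta_n+\alpha_{n+1}f(\theta_n,\Phi_{n+1}),\qquad \alpha_n=\alpha_0n^{-\rho}.\tag{1}$$
Given the past, $\Phi_{n+1}$ is drawn from a transition kernel $P_{\theta_n}(\Phi_n,\cdot)$. The function $\bar f(\theta)$ is the mean of $f(\theta,\cdot)$ under the invariant law of $P_\theta$. The Polyak–Ruppert (PR) average [18, 19] is $\theta^{\rm PR}_n=\frac1n\sum_{k=1}^n\theta_k$.

For $\rho>1/2$, the MSE of the average is asymptotic to $\operatorname{tr}(\Sigma^{\rm PR})/n$ [3]. Lauand and Meyn [14, Thm. 2.2] treat the whole range $0<\rho<1$ and prove
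$$\mathsf E\|\theta_n^{\rm PR}-\theta^*\|^2=O(\max\{\alpha_n^2,1/n\}).\tag{2}$$
For linear SA they also show that $n\operatorname{Cov}(\theta^{\rm PR}_n)\to\Sigma^{\rm PR}$. When $\rho<2/3$, they express the leading bias through a vector $\bar\Upsilon^*$ that reflects Markovian memory [14, Thm. 2.3].

Their concluding section poses two questions on nonlinear SA. Is the MSE optimal for $\rho\le1/2$ whenever $\bar\Upsilon^*=0$? Does the separation into a bias and an optimal covariance persist? This paper answers both. It then removes the term $\alpha_n^2$ from (2) by reweighting the same iterates.

***Contributions.*** Smoothness at $\theta^*$ is measured by an integer $q\ge2$, defined in (A6) below.

(i) *Bias and covariance.* If $q\rho>1$, then $n\operatorname{Cov}(\theta_n^{\rm PR})\to\Sigma^{\rm PR}$ and the central limit theorem (CLT) holds about the mean. The bias is expanded in powers of $\alpha_n$, and its first coefficient is given explicitly (Thm. 2.2).

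(ii) *Rate $1/n$ for every $\rho$.* A weighted average $\theta_n^{\rm EX}$, with weights determined by $(n,\rho,q)$, has MSE $O(\max\{\alpha_n^q,1/n\})$. If $q\rho>1$, then (Thm. 2.3)
$$\lim_{n\to\infty}n\,\mathsf E\|\theta^{\rm EX}_n-\theta^*\|^2=\kappa(\rho)\operatorname{tr}(\Sigma^{\rm PR}),\qquad \kappa(\rho):=\prod_{1\le j\le 1/(2\rho)}\Big(\frac{1-j\rho}{j\rho}\Big)^2 .\tag{3}$$

(iii) *The constant is exact.* A matching local minimax lower bound holds for all estimators computed from $\theta_0,\dots,\theta_n$ (Thm. 2.4).

(iv) *The threshold is exact.* The covariance limit in (i) can fail whenever $q\rho\le1$. In particular, the assumptions of [14] alone do not imply it for any $\rho\le1/2$ (Thm. 2.5).

***Takeaway for the practitioner.*** For nonlinear $\bar f$, plain averaging with $\rho<1/2$ can miss the rate $1/n$ even with independent additive noise. Reweighting restores the rate, at the following cost in variance.

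| $\rho$ | $\ge 1/2$ | $2/5$ | $1/3$ | $1/4$ | $1/5$ | $1/10$ |
|---|---|---|---|---|---|---|
| $\kappa(\rho)$ | 1 | 2.25 | 4 | 9 | 36 | 15876 |

There is no asymptotic cost at $\rho=1/2$, although that step-size is not square summable.

***New approach to analysis.*** The noise decomposition in [14] applies Poisson's equation repeatedly to affine functions of $\theta$. Nonlinear dynamics do not preserve this class. It is replaced here by polynomials in $(\alpha,\theta-\theta^*)$, graded so that $\alpha$ counts as two factors of $\theta-\theta^*$. Each grade requires one Poisson equation for $P_{\theta^*}$ and one for an Ornstein–Uhlenbeck generator. No ergodicity of the joint process $(\theta_n,\Phi_n)$ is needed.

### 1.1 Literature Survey

**Asymptotic statistics.** The closest work is [14]. For linear SA with martingale difference noise, the range $\rho\in(0,1)$ was already treated in [18]. Recent work for $\rho>1/2$ shows how the leading bias limits Gaussian approximation of the average. The bias comes from curvature in [2, 21], and from Markovian noise in the scalar linear model of [4]. The paper [2] also gives trajectory-based lower bounds for variance estimation. Weighted means were used to control bias in Kiefer–Wolfowitz algorithms in [6].

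**Constant step-size.** Bias expansions and Richardson–Romberg extrapolation across several runs were developed for stochastic gradient descent in [5]. A two-term expansion appears in [15], and a functional CLT for two extrapolated runs in [11]. Expansions of all orders for linear Markovian SA are in [9]. The first-order bias of nonlinear Markovian SA is studied in [10, 13], and for parameter dependent noise in [1, 8]. Formula (5) below is the vanishing step-size counterpart of those first-order results.

To my knowledge, the covariance limit for nonlinear SA with $\rho\le1/2$, the single-run limit (3), and the two lower bounds are new.

**Techniques.** The decomposition builds on Métivier and Priouret [16] and on perturbed test functions [12]. Order-by-order elimination of discretization bias is familiar from Euler schemes for diffusions [20], including schemes with decreasing steps [17]. The minimax bound uses the van Trees inequality [7]. The product in (3) is evaluated by Cauchy's determinant, as in the classical proof of Müntz's theorem.

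**Organization.** Section 2 states the results, Section 3 presents the examples behind the lower bounds, and Section 4 lists what remains open. Proofs are in the Appendix.

## 2 Main results

### 2.1 Assumptions and Notation

The noise evolves on a Polish space $\mathsf X$, and $(\theta_0,\Phi_0)$ is deterministic. Let $\mathcal F_n=\sigma(\Phi_0,\dots,\Phi_n)$, so that $\mathsf P\{\Phi_{n+1}\in\cdot\mid\mathcal F_n\}=P_{\theta_n}(\Phi_n,\cdot)$. Each $P_\theta$ is aperiodic and geometrically ergodic, with invariant law $\pi_\theta$.

**Notation.** A tilde denotes error, as in $\tilde\theta_n=\theta_n-\theta^*$. Write $P=P_{\theta^*}$, $\pi=\pi_{\theta^*}$ and $f_0=f(\theta^*,\cdot)$. The relation $X_n=O_*(a_n)$ means $\|X_n\|_p=O(a_n)$ for every $p<\infty$. The letter $K$ denotes a constant that may change from line to line. Constants may depend on the model, the step-size parameters and the initial condition.

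**Assumptions.** The first five are those of [14].

**(A1)** $\alpha_n=\alpha_0n^{-\rho}$ for $n\ge1$, with $\alpha_0>0$ and $0<\rho<1$.

**(A2)** For some function $L$ on $\mathsf X$, the map $f(\cdot,x)$ is $L(x)$-Lipschitz and $\|f(0,x)\|\le L(x)$.

**(A3)** The ODE $\dot\vartheta=\bar f(\vartheta)$ is globally asymptotically stable with equilibrium $\theta^*$. The limit $\bar f_\infty(\theta)=\lim_{c\to\infty}\bar f(c\theta)/c$ exists, and its ODE is globally asymptotically stable as well.

**(A4)** There are functions $V\ge0$ and $W\ge1$, a constant $b$ and a small set $C$, common to all $\theta$, with
$$P_\theta e^V\le\exp(V-W+b\mathbf 1_C).\tag{DV3}$$
Each nonempty sublevel set of $W$ is small, and $V$ is bounded on it. Also, $\sup_xL(x)/\max\{r,W(x)\}\to0$ as $r\to\infty$. For each $p>1$, in the operator norm with weight $1+V^p$,
$$\|P_\theta-P_{\theta'}\|\le K_p\|\theta-\theta'\|/(1+\|\theta\|+\|\theta'\|).$$

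**(A5)** The Jacobian $\partial\bar f$ exists and is bounded and Lipschitz. The matrix $A:=\partial\bar f(\theta^*)$ is Hurwitz.

Let $\mathcal G$ be the class of measurable functions on $\mathsf X$ (scalar, vector or matrix valued) bounded by a multiple of some power of $1+V$. A function $h(\theta,x)$ has an *expansion of order $q$* if there are $h_\gamma,G\in\mathcal G$ and a ball around $\theta^*$ on which
$$\Big\|h(\theta,x)-\sum_{|\gamma|<q}h_\gamma(x)\tilde\theta^\gamma\Big\|\le G(x)\|\tilde\theta\|^q,\qquad x\in\mathsf X .$$
The sum is over multi-indices.

**(A6)** For an integer $q\ge2$, the function $f$ has an expansion of order $q$. So does $(\theta,x)\mapsto P_\theta g(x)$, for each $g\in\mathcal G$.

If $\mathsf X$ is finite, (A6) holds when $f$ and the transition probabilities are $C^q$ near $\theta^*$. For linear SA with parameter independent noise, it holds for every $q$.

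One conclusion is also proved under the following condition, which implies (A6) with $q=2$.

**(A7)** $P_\theta=P$ for all $\theta$. On a ball around $\theta^*$, each $f(\cdot,x)$ is differentiable, and $\|\partial_\theta f(\theta,x)-\partial_\theta f(\theta^*,x)\|\le G(x)\|\tilde\theta\|$ for some $G\in\mathcal G$.

Two facts are taken from prior work.

**Proposition 2.1** ([14, Thm. 2.2(i) and Thm. A.1(i)]). *Under (A1)–(A5), $\tilde\theta_n=O_*(\sqrt{\alpha_n})$. Moreover, there are $K<\infty$ and $\varrho\in(0,1)$ such that $|P^ng-\pi(g)|\le K\varrho^ne^V$ whenever $|g|\le e^V$.*

For $g\in\mathcal G$, put $\hat g=\sum_{n\ge0}(P^ng-\pi(g))$. By Lemma A.1, $\hat g\in\mathcal G$, and it solves Poisson's equation $\hat g-P\hat g=g-\pi(g)$. Define
$$\mathcal W_{k+1}=\hat f_0(\Phi_{k+1})-P_{\theta_k}\hat f_0(\Phi_k),\qquad \Sigma=\pi\big(\hat f_0\hat f_0^\intercal-P\hat f_0(P\hat f_0)^\intercal\big),\qquad \Sigma^{\rm PR}=A^{-1}\Sigma A^{-\intercal}.$$
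Let $\Sigma_\theta$ solve $A\Sigma_\theta+\Sigma_\theta A^\intercal+\Sigma=0$, and set
$$B(x)=\partial_\theta\, P_\theta\big[f(\theta,\cdot)+P\hat f_0\big](x)\Big|_{\theta=\theta^*},\qquad \bar\Upsilon^*=-\pi(\hat Bf_0).$$
For linear SA with parameter independent noise, this is the vector $\bar\Upsilon^*$ of [14]. When $q\ge3$, Lemma B.1 gives $\bar f(\theta)=A\tilde\theta+F_2(\tilde\theta)+O(\|\tilde\theta\|^3)$ for a homogeneous quadratic map $F_2$.

### 2.2 General Stochastic Approximation

**Theorem 2.2.** *Suppose (A1)–(A6) hold. There are vectors $\beta_j$, $1\le j<q/2$, depending only on $f$ and $\{P_\theta\}$, for which the following hold with*
$$\bar\beta_n=\sum_{1\le j<\min\{q/2,\,1/\rho\}}\frac{\alpha_n^j}{1-j\rho}\,\beta_j .$$

*(i) The averaged estimate satisfies*
$$\tilde\theta^{\rm PR}_n=\bar\beta_n-\frac1n\sum_{k=1}^nA^{-1}\mathcal W_{k+1}+O_*\big(\alpha_n^{q/2}+n^{-(1+\rho)/2}+n^{\rho/2-1}\big).\tag{4}$$

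*(ii) $\mathsf E[\tilde\theta^{\rm PR}_n]=\bar\beta_n+O(\alpha_n^{q/2}+n^{-1}\log n)$. If $q\ge3$, then for every $\rho\in(0,1)$,*
$$\lim_{n\to\infty}\frac{\mathsf E[\tilde\theta_n^{\rm PR}]}{\alpha_n}=\frac{\beta_1}{1-\rho},\qquad \beta_1=A^{-1}\big(\bar\Upsilon^*-\mathsf E[F_2(Z)]\big),\quad Z\sim N(0,\Sigma_\theta).\tag{5}$$

*(iii) If $q\rho>1$, or if (A7) holds, then*
$$n\operatorname{Cov}(\theta_n^{\rm PR})\to\Sigma^{\rm PR},\qquad \sqrt n\,\big(\theta_n^{\rm PR}-\mathsf E[\theta_n^{\rm PR}]\big)\Rightarrow N(0,\Sigma^{\rm PR}).$$

*(iv) If $q\rho>1$, then $n\,\mathsf E\|\tilde\theta_n^{\rm PR}\|^2\to\operatorname{tr}(\Sigma^{\rm PR})$ if and only if $\beta_j=0$ for all $1\le j\le1/(2\rho)$.*

Part (ii) improves on [14] in the linear case too. It removes the restriction $\rho<2/3$. It also reduces the error in the one-term bias approximation from $O(n^{-3\rho/2}+n^{\rho/2-1})$ to $O(n^{-2\rho}+n^{-1}\log n)$.

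### 2.3 Extrapolated Averaging

The term $\beta_j\alpha_k^j$ matters at scale $n^{-1/2}$ exactly when $\{\alpha_k^j\}$ is not square summable. These terms can be removed by regression.

Let $m$ be the largest integer with $m\le1/(2\rho)$ and $m<q/2$. For $n>m$, define $\theta^{\rm EX}_n$ as the intercept $c_0$ in the least squares problem
$$\min_{c_0,\dots,c_m\in\mathbb R^d}\ \sum_{k=1}^n\Big\|\theta_k-\sum_{j=0}^mc_j\alpha_k^j\Big\|^2 .\tag{6}$$
It is computed online from the $m+1$ running sums $\sum_k\alpha_k^j\theta_k$. When $m=0$ it is the PR average.

**Theorem 2.3.** *Suppose (A1)–(A6) hold.*

*(i) $\mathsf E\|\tilde\theta_n^{\rm EX}\|^2=O(\max\{\alpha_n^q,1/n\})$.*

*(ii) If $q\rho>1$, then with $\kappa(\rho)$ as in (3),*
$$n\,\mathsf E\big[\tilde\theta_n^{\rm EX}(\tilde\theta_n^{\rm EX})^\intercal\big]\to\kappa(\rho)\Sigma^{\rm PR},\qquad \sqrt n\,\tilde\theta^{\rm EX}_n\Rightarrow N\big(0,\kappa(\rho)\Sigma^{\rm PR}\big).$$

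### 2.4 Lower Bounds

Consider a family of models indexed by a vector $c$, with roots $\theta^*_c$. For a set $\mathsf C$ of indices, define
$$\mathsf R_n(\mathsf C)=\inf_{\hat\theta}\ \sup_{c\in\mathsf C}\ n\,\mathsf E_c\|\hat\theta(\theta_0,\dots,\theta_n)-\theta_c^*\|^2 ,$$
where the infimum is over all measurable functions. Note that the trajectory determines every evaluation $f(\theta_k,\Phi_{k+1})$ made by the algorithm.

**Theorem 2.4.** *Fix a step-size satisfying (A1), and let $m=\lfloor1/(2\rho)\rfloor$. There exist families $\{f_c:c\in\mathbb R^{m+1}\}$ of the following two kinds. Each satisfies (A2)–(A7) for every $q$, with $\Sigma^{\rm PR}$ independent of $c$. The conclusions hold for every nonempty bounded open set $\mathsf C$.*

*(i) A family with $d=2$ and $\operatorname{tr}(\Sigma^{\rm PR})=1$, for which $\mathsf R_n(\mathsf C)\to\kappa(\rho)$. The limit is attained by $\theta_n^{\rm EX}$.*

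*(ii) For each $\varepsilon>0$, a family with additive, i.i.d., nondegenerate Gaussian noise, for which $\liminf_n\mathsf R_n(\mathsf C)\ge(\kappa(\rho)-\varepsilon)\operatorname{tr}(\Sigma^{\rm PR})$.*

The restriction to one trajectory matters. Suppose $P_\theta\equiv P$ and $q\rho>1$, and run $m+1$ recursions on the same noise, with step-sizes $i\alpha_n$ for $1\le i\le m+1$. Combine their PR averages with weights $\omega_i$ solving $\sum_i\omega_ii^j=\mathbf 1\{j=0\}$ for $0\le j\le m$. The runs share $\beta_j$ and $\mathcal W$ in (4), so the scaled MSE tends to $\operatorname{tr}(\Sigma^{\rm PR})$. This requires $m+1$ evaluations of $f$ on each sample, and a noise sequence common to all runs.

**Theorem 2.5.** *Fix a step-size satisfying (A1) and an integer $q\ge2$. There is a model with $d=3$, linear $\bar f$ and $P_\theta\equiv P$ that satisfies (A2)–(A6), and for which, from a suitable initial condition,*
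$$\Sigma^{\rm PR}_{33}=0,\qquad \liminf_{n\to\infty}\alpha_n^{-q}\,[\operatorname{Cov}(\theta_n^{\rm PR})]_{33}>0 .$$
*Hence $n\operatorname{Cov}(\theta_n^{\rm PR})\not\to\Sigma^{\rm PR}$ if $q\rho\le1$.*

Thms. 2.2 and 2.3 are proved in Appendices C and D, and the lower bounds in Appendix E.

## 3 Examples

Let $\{\xi_k\}$ be standard Gaussian variables, and let $\{\epsilon_k\}$ and $\{\zeta_k\}$ be uniform on $\{\pm1\}$. All are independent for $k\ge1$, and $\epsilon_0=1$. Take $\Phi_{k+1}=(\epsilon_k,\epsilon_{k+1},\xi_{k+1},\zeta_{k+1})$, with generic value $x=(\epsilon,\epsilon',\xi,\zeta)$.

Since $P^2(x,\cdot)=\pi$, the whole state space is small. Assumption (A4) then holds with $V=\xi^2/4$, $W=1+V$ and $L=K(1+|\xi|)$. Further Gaussian coordinates may be appended in the same way.

**Curvature bias.** Let $f(\theta,x)=-\theta-\frac12(1-\cos\theta)+\xi$. This is gradient descent with additive noise on the strongly convex loss used in [2]. Here $\bar\Upsilon^*=0$, $\Sigma^{\rm PR}=1$ and $\beta_1=-1/8$. For $\rho<1/2$, Thms. 2.2 and 2.3 give
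$$\mathsf E|\tilde\theta_n^{\rm PR}|^2\sim\frac{\alpha_n^2}{64(1-\rho)^2},\qquad \mathsf E|\tilde\theta_n^{\rm EX}|^2\sim\frac{\kappa(\rho)}n .$$

**Least favorable families.** For Thm. 2.4(i), take $\theta=(v,z)$, $\theta_0=0$ and
$$f_c(\theta,x)=\Big(-v+\epsilon'-\epsilon,\ \ -z+\sum_{j=0}^mc_j(\epsilon\sin v)^j+\xi\Big).\tag{7}$$
For Thm. 2.4(ii), let $v\in\mathbb R^N$, append an independent $\eta\sim N(0,I_N)$ to the noise, and take $\theta_0=0$ and
$$f_c(\theta,x)=\Big(-v+\eta/N,\ \ -z+\sum_{j=0}^mc_j\big(1-e^{-\|v\|^2}\big)^j+\xi\Big).\tag{8}$$

In both cases the mean flow is a cascade of stable equations, with $\theta_c^*=(0,c_0)$, $A=-I$ and $\bar f_\infty(\theta)=-\theta$. All derivatives of $f_c$ in $\theta$ are bounded, so (A2)–(A7) hold for every $q$. In (7), $\hat f_0=(-\epsilon,\xi)$ and $\Sigma^{\rm PR}=\operatorname{diag}(0,1)$. In (8), $\operatorname{tr}(\Sigma^{\rm PR})=1+1/N$.

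**A recursion that remembers a coin toss.** For Thm. 2.5 we may take $\alpha_0=1$, since dividing $f$ by $\alpha_0$ gives the general case. Let $\theta=(u,v,w)$, $\theta_0=(0,3,0)$ and
$$\begin{aligned}f(\theta,x)&=\Big(-u+\xi,\ \ -v+\epsilon'-\epsilon,\ \ -\tfrac1{16}w+\tfrac14\epsilon\,g(\theta)+\zeta\,(|v|-2)^+\Big),\\ g(\theta)&=\operatorname{sgn}(vw)\min\{|v|,|w|,|u|^q,1\}.\end{aligned}\tag{9}$$
The function $g$ is Lipschitz on each region where $v$ and $w$ have fixed signs, and it vanishes on the boundaries of these regions. Hence it is globally Lipschitz.

Also $\bar f(\theta)=-(u,v,w/16)$ and $|g(\theta)|\le\|\theta\|^q$, so (A2)–(A6) hold. The third coordinate of $f_0$ vanishes and $A$ is diagonal, which gives $\Sigma^{\rm PR}_{33}=0$.

## 4 Conclusions

The first question of [14] has a negative answer: $\bar\Upsilon^*=0$ does not make the PR average efficient for $\rho\le1/2$. The correct criterion is Thm. 2.2(iv). The second question has a positive answer when $q\rho>1$, and the covariance limit can fail when $q\rho\le1$. For smooth models, a single run attains the rate $1/n$ for every $\rho$, and $\kappa(\rho)$ is the exact worst-case loss of efficiency.

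Two matters are not settled here.

- The model (9) is not differentiable in any neighborhood of the root, and its matrix $\Sigma$ is singular. For parameter dependent noise, does the covariance limit hold for all $\rho$ under a fixed number of continuous derivatives, perhaps with $\Sigma>0$?
- The constants in the error terms are not tracked. Finite-$n$ bounds would show how long a run must be before (6) outperforms plain averaging.

# Appendix

In Appendices A–D, (A1)–(A6) are in force and coordinates are chosen so that $\theta^*=0$. Since $A$ is Hurwitz, there are a quadratic norm $\|\cdot\|_M$ and $\lambda>0$ with
$$\|(I+tA)y\|_M\le(1-\lambda t)\|y\|_M\qquad\text{for all } y \text{ and all small } t>0.\tag{10}$$

## A Markovian Background

**Lemma A.1.** *The function $L$ lies in $\mathcal G$. For each $g\in\mathcal G$:*

*(i) $g(\Phi_n)=O_*(1)$ and $\sup_\theta\pi_\theta(\|g\|)<\infty$;*

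*(ii) one function in $\mathcal G$ dominates $P_\theta^n\|g\|$ for all $\theta$ and $n$;*

*(iii) $\hat g\in\mathcal G$.*

*Proof.* The left side of (DV3) is at least one, so $W\le V+b$. Since $L\le KW$, we get $L\in\mathcal G$.

As $V$ is bounded on $\{W\le b+1\}$, (DV3) gives $P_\theta e^V\le e^{-1}e^V+K$. Consequently $\mathsf E[e^{V(\Phi_n)}]$ and $\pi_\theta(e^V)$ are uniformly bounded, and $P_\theta^ne^V\le Ke^V$. This proves (i).

For $r\ge1$, the map $t\mapsto(r+\log t)^r$ is concave on $[1,\infty)$. Jensen's inequality gives $P_\theta^n(r+V)^r\le(r+V+\log K)^r$, which is (ii).

For (iii), split the series at $n=\lceil V(x)/\log(1/\varrho)\rceil$. Bound the initial terms by (ii) and the tail by Prop. 2.1. ∎

By (A4) and Prop. 2.1, $(P_{\theta_k}-P)g\,(\Phi_k)=O_*(\sqrt{\alpha_k})$ for each $g\in\mathcal G$.

**Lemma A.2.** *Let $\{a_{n,k}:1\le k\le n\}$ be real numbers with*
$$\sum_ka_{n,k}^2\to\kappa,\qquad \max_k|a_{n,k}|+\sum_{k<n}|a_{n,k+1}-a_{n,k}|\to0 .$$
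*Then $\sum_ka_{n,k}\mathcal W_{k+1}\Rightarrow N(0,\kappa\Sigma)$, and its covariance converges to $\kappa\Sigma$.*

*Proof.* Put $Q=P(\hat f_0\hat f_0^\intercal)-P\hat f_0(P\hat f_0)^\intercal$, so that $Q\in\mathcal G$ and $\pi(Q)=\Sigma$. The conditional covariance of $\mathcal W_{k+1}$ is $Q(\Phi_k)+O_*(\sqrt{\alpha_k})$. By Poisson's equation, this equals
$$\Sigma+[\hat Q(\Phi_k)-\hat Q(\Phi_{k+1})]+[\hat Q(\Phi_{k+1})-P_{\theta_k}\hat Q(\Phi_k)]+O_*(\sqrt{\alpha_k}).$$

Multiply by $a_{n,k}^2$ and sum. The first bracket contributes $o(1)$ in $L_2$, by summation by parts. The second is a martingale difference, and contributes $O((\sum_ka_{n,k}^4)^{1/2})=o(1)$. The last term contributes $O(\sum_ka_{n,k}^2\sqrt{\alpha_k})=o(1)$.

The summed conditional covariances therefore converge to $\kappa\Sigma$ in $L_2$. Since also $\sum_ka_{n,k}^4\mathsf E\|\mathcal W_{k+1}\|^4\to0$, the martingale CLT applies. ∎

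## B Noise Decomposition for General SA

Consider functions of $(\alpha,\theta,x)\in(0,\alpha_0]\times\mathbb R^d\times\mathsf X$. The operations $P$, $P_\theta$, $\pi$ and $g\mapsto\hat g$ act on $x$, with $(\alpha,\theta)$ held fixed. The symbol $\partial$ denotes differentiation in $\theta$.

Give the monomial $\alpha^i\theta^\gamma$ the *weight* $2i+|\gamma|$. A polynomial is *homogeneous* if its monomials all have the same weight. Define three classes.

- $\mathcal P_r$ consists of the polynomials in $(\alpha,\theta)$, with coefficients in $\mathcal G$, whose monomials have weight at least $r$.
- $\mathcal O_r$ consists of the functions bounded by $(\sqrt\alpha+\|\theta\|)^r(1+\|\theta\|)^KG(x)$, for some $K$ and some $G\in\mathcal G$.
- $\mathcal E_r=\mathcal P_r+\mathcal O_q$.

We have $\mathcal P_r\subset\mathcal O_r$ and $\mathcal O_{r+1}\subset\mathcal O_r$, so $\mathcal E_r=\mathcal O_q$ for $r\ge q$. By Hölder's inequality, a function in $\mathcal O_r$ is $O_*(\alpha_k^{r/2})$ when each of its arguments is evaluated at time $k$ or $k+1$.

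The remainders in (A6) belong to $\mathcal O_q$. Inside the ball this is the assumption, and outside it follows from (A2) and Lemma A.1. Hence
$$f-f_0\in\mathcal E_1,\qquad \mathcal E_r\mathcal E_s\subset\mathcal E_{r+s},\qquad P\mathcal E_r\subset\mathcal E_r,\qquad (P_\theta-P)\mathcal E_r\subset\mathcal E_{r+1}.\tag{11}$$

The first step solves Poisson's equation approximately, with the parameter frozen.

**Lemma B.1.** *There are polynomials $F(\theta)$ and $\chi(\theta,x)=\chi_0(x)+\chi_1(x)\theta+\cdots\in\mathcal P_0$, free of $\alpha$ and of degree less than $q$, such that*
$$P_\theta(f+\chi)-\chi-F\in\mathcal O_q .\tag{12}$$
*They satisfy $\chi_0=P\hat f_0=\hat f_0-f_0$, $\chi_1=\hat B$, and $\bar f(\theta)=F(\theta)+O(\|\theta\|^q)$ as $\theta\to0$.*

*Proof.* Start from $\chi=0$ and $F=0$. Suppose the left side of (12) lies in $\mathcal E_r$ with $r<q$, and let $g$ be its part of degree $r$. Add $\hat g$ to $\chi$ and $\pi(g)$ to $F$. By (11), modulo $\mathcal E_{r+1}$ the left side changes by $(P-I)\hat g-\pi(g)=-g$. It therefore lies in $\mathcal E_{r+1}$, and induction gives (12).

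At $r=0$ we have $g=Pf_0$, and at $r=1$ we have $g=B\theta$. Since $\pi(f_0)=0$, this identifies $\chi_0$ and $\chi_1$.

The left side of (12) is free of $\alpha$, so we may let $\alpha\downarrow0$ in its bound. Integration against $\pi_\theta$ gives the last claim. ∎

In particular, $F(\theta)-A\theta\in\mathcal P_2$. Now introduce the one-step generator of (1), and an Ornstein–Uhlenbeck generator:
$$\mathcal Dh\,(\alpha,\theta,x)=\int P_\theta(x,dy)\,h\big(\alpha,\theta+\alpha f(\theta,y),y\big)-h(\alpha,\theta,x),$$
$$\mathcal LU=\partial U\,A\theta+\tfrac\alpha2\operatorname{tr}(\Sigma\,\partial^2U).$$
When $h$ is polynomial in $\theta$, Taylor's formula is exact:
$$\mathcal Dh=(P_\theta-I)h+\sum_{|\gamma|\ge1}\frac{\alpha^{|\gamma|}}{\gamma!}P_\theta\big(f^\gamma\,\partial^\gamma h\big).\tag{13}$$
The operation $\alpha^{|\gamma|}\partial^\gamma$ raises weight by $|\gamma|$.

**Lemma B.2.** *Let $r\ge2$.*

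*(i) If $h\in\mathcal P_r$, then $\mathcal Dh-(P-I)h\in\mathcal E_{r+1}$.*

*(ii) Let $U(\alpha,\theta)$ be a scalar homogeneous polynomial of weight $r$, free of $x$. There is a homogeneous $k_U\in\mathcal P_r$ of weight $r$ with*
$$\mathcal D(\alpha^{-1}U+\partial U\,\chi)-k_U\in\mathcal E_{r+1},\qquad \pi(k_U)=\mathcal LU .$$

*(iii) Let $p$ be a polynomial of the same kind as $U$. Then $p+\mathcal LU=c\,\alpha^{r/2}$ for some such $U$ and a constant $c$. If $r$ is odd then $c=0$. If $r=2$ then $c=\mathsf E[p(1,Z)]$, where $Z\sim N(0,\Sigma_\theta)$.*

*Proof.* Part (i) follows from (11) and (13).

For (ii), the same relations give, modulo $\mathcal E_{r+1}$,
$$\begin{aligned}\mathcal D(\alpha^{-1}U)&\equiv\partial U\,P_\theta f+\tfrac\alpha2P_\theta(f^\intercal\partial^2U\,f),\\ \mathcal D(\partial U\,\chi)&\equiv\partial U\,(P_\theta\chi-\chi)+\alpha P_\theta(f^\intercal\partial^2U\,\chi).\end{aligned}$$
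The second line omits $\alpha\,\partial U\,P_\theta(\partial\chi\,f)$, which is allowed because $\alpha\,\partial U\in\mathcal P_{r+1}$. Add the two lines and apply (12) and (11). The sum is congruent to
$$k_U=\partial U\,A\theta+\alpha P\big(f_0^\intercal\,\partial^2U\,(\tfrac12f_0+\chi_0)\big).$$
Since $\hat f_0=f_0+\chi_0$, we have $\Sigma=\pi(f_0f_0^\intercal+f_0\chi_0^\intercal+\chi_0f_0^\intercal)$. Thus $\pi(k_U)=\mathcal LU$.

For (iii), let $\alpha^ip_j(\theta)$ be the part of $p$ of highest degree $j$ in $\theta$. If $j\ge1$, set $U_j=\alpha^i\int_0^\infty p_j(e^{tA}\theta)\,dt$. Then $\partial U_j\,A\theta=-\alpha^ip_j$. Hence $p+\mathcal LU_j$ is homogeneous of weight $r$, with degree at most $j-2$ in $\theta$.

Repetition leaves a polynomial of weight $r$ in $\alpha$ alone, which must vanish if $r$ is odd. When $r=2$, the Lyapunov equation for $\Sigma_\theta$ gives $\mathsf E[\mathcal LU(1,Z)]=0$, and this identifies $c$. ∎

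**Proposition B.3.** *There are a polynomial $\beta(\alpha)=\sum_{1\le j<q/2}\beta_j\alpha^j$ and a function*
$$H=-A^{-1}(\alpha^{-1}\theta+\chi_0)+\alpha^{-1}U^\circ+h^\circ,\tag{14}$$
*with $U^\circ\in\mathcal P_2$ free of $x$ and $h^\circ\in\mathcal P_1$, such that*
$$R:=\theta+\mathcal DH-\beta(\alpha)\in\mathcal O_q .$$
*They depend only on $f$ and $\{P_\theta\}$. If $q\ge3$, then $\beta_1$ is given by (5).*

*Proof.* Start from $H=-A^{-1}(\alpha^{-1}\theta+\chi)$ and $\beta=0$. By (12) and (13),
$$R\equiv-A^{-1}\big[F_2(\theta)+\alpha P(\chi_1f_0)\big]\quad\text{modulo }\mathcal E_3,\tag{15}$$
where $F_2$ is the quadratic part of $F$. So $R\in\mathcal E_2$, which completes the construction if $q=2$.

Suppose $R\in\mathcal E_r$ with $2\le r<q$, and let $g$ be its part of weight $r$. Work coordinate by coordinate. By Lemma B.2(iii), choose $U$ and $c$ with $\pi(g)+\mathcal LU=c\,\alpha^{r/2}$. Put $h=\hat g+\hat k_U\in\mathcal P_r$. Parts (i) and (ii) of that lemma give, modulo $\mathcal E_{r+1}$,
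$$\mathcal D(\alpha^{-1}U+\partial U\,\chi+h)\equiv k_U-(g+k_U)+\pi(g+k_U)=-g+c\,\alpha^{r/2}.$$

Add $\alpha^{-1}U+\partial U\,\chi+h$ to $H$, and $c\,\alpha^{r/2}$ to $\beta$. The form (14) is preserved, and the new $R$ lies in $\mathcal E_{r+1}$. Induction gives $R\in\mathcal O_q$.

At $r=2$, the function $g$ is the right side of (15). Lemma B.2(iii) then gives $\beta_1=-A^{-1}(\mathsf E[F_2(Z)]+\pi(\hat Bf_0))$, as in (5). ∎

Evaluating this identity along the trajectory gives the decomposition behind Thms. 2.2 and 2.3.

**Proposition B.4.** *For $k\ge1$,*
$$\theta_k=\beta(\alpha_k)-A^{-1}\mathcal W_{k+1}+\mathcal M_{k+1}+\mathcal T_k-\mathcal T_{k+1}+\mathcal S_k+\mathcal R_k ,\tag{16}$$
*where $\mathcal R_k=R(\alpha_{k+1},\theta_k,\Phi_k)=O_*(\alpha_k^{q/2})$, and:*

*(i) $\{\mathcal M_k\}$ is a martingale difference sequence with $\mathcal M_k=O_*(\sqrt{\alpha_k})$;*

*(ii) $\mathcal T_k=O_*(k^{\rho/2})$ and $\mathcal S_k=O_*(k^{\rho/2-1})$;*

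*(iii) $\mathsf E[\mathcal T_k]=O(1)$ and $\mathsf E[\mathcal S_k]=O(1/k)$.*

*Proof.* Define
$$\begin{aligned}\mathcal T_k&=H(\alpha_k,\theta_k,\Phi_k),\\ \mathcal S_k&=H(\alpha_{k+1},\theta_k,\Phi_k)-\mathcal T_k+\beta(\alpha_{k+1})-\beta(\alpha_k),\\ \mathcal M_{k+1}&=\mathcal T_{k+1}-\mathsf E[\mathcal T_{k+1}\mid\mathcal F_k]+A^{-1}\mathcal W_{k+1}.\end{aligned}$$
We have $\mathcal DH(\alpha_{k+1},\theta_k,\Phi_k)=\mathsf E[\mathcal T_{k+1}\mid\mathcal F_k]-H(\alpha_{k+1},\theta_k,\Phi_k)$. With this, (16) restates the definition of $R$.

(i) Put $U=-A^{-1}\theta+U^\circ$. By (14), Taylor's formula and $f_0+\chi_0=\hat f_0$,
$$H\big(\alpha,\theta+\alpha f(\theta,y),y\big)-\alpha^{-1}U(\alpha,\theta)+A^{-1}\hat f_0(y)\in\mathcal O_1 .$$
Evaluate at $(\alpha_{k+1},\theta_k,\Phi_{k+1})$ and subtract the conditional mean given $\mathcal F_k$. The result is $\mathcal M_{k+1}$.

(ii) Each power $\alpha_k^i$ changes by a relative amount $O(1/k)$ in one step. Hence (14) gives
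$$\mathcal T_k=-\alpha_k^{-1}A^{-1}\theta_k+O_*(1),\qquad \mathcal S_k=-(\alpha_{k+1}^{-1}-\alpha_k^{-1})A^{-1}\theta_k+O_*(1/k).\tag{17}$$
Now apply Prop. 2.1.

(iii) Let $t_k=\mathsf E[\mathcal T_k]$. By (17), $\mathsf E[\theta_k]=-\alpha_kAt_k+O(\alpha_k)$ and $\mathsf E[\mathcal S_k]=O((1+\|t_k\|)/k)$. Taking expectations in (16) gives
$$t_{k+1}=(I+\alpha_kA)t_k+O(\alpha_k)+O(\|t_k\|/k).$$
Since $1/k=o(\alpha_k)$, (10) yields $\|t_{k+1}\|_M\le(1-\lambda\alpha_k/2)\|t_k\|_M+K\alpha_k$ for large $k$. Thus $\{t_k\}$ is bounded, and both claims follow. ∎

## C Asymptotic Statistics for General Stochastic Approximation

### C.1 Bias

*Proof of parts (i) and (ii) of Thm. 2.2.* For $s>0$, comparison with an integral gives
$$\frac1n\sum_{k=1}^n\alpha_k^s=\begin{cases}\alpha_n^s/(1-s\rho)+O(1/n),&s\rho<1,\\ O(n^{-1}\log n),&s\rho\ge1.\end{cases}$$
Average (16) over $1\le k\le n$. The contributions are as follows.

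- The terms $\beta(\alpha_k)$ give $\bar\beta_n+O(n^{-1}\log n)$.
- The terms $\mathcal R_k$ give $O_*(\alpha_n^{q/2}+n^{-1}\log n)$.
- The terms $\mathcal M_{k+1}$ give $O_*(n^{-(1+\rho)/2})$ by Burkholder's inequality, with mean zero.
- The terms $\mathcal T_k-\mathcal T_{k+1}+\mathcal S_k$ give $O_*(n^{\rho/2-1})$, with mean $O(n^{-1}\log n)$.

This proves (4) and the expansion of the mean. For $q\ge3$, both error terms in that expansion are $o(\alpha_n)$, and (5) follows. ∎

### C.2 Asymptotic Covariance

*Proof of parts (iii) and (iv) of Thm. 2.2 when $q\rho>1$.* The remainder in (4) is $o(n^{-1/2})$ in $L_2$. Part (iii) follows from Lemma A.2 with $a_{n,k}=n^{-1/2}$.

It follows that $n\,\mathsf E\|\theta_n^{\rm PR}\|^2\to\operatorname{tr}(\Sigma^{\rm PR})$ if and only if $\sqrt n\,\bar\beta_n\to0$. This is the condition in (iv). ∎

Under (A7), use the decomposition with $q=2$. The remaining case of (iii) then follows from the same argument and the next lemma.

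**Lemma C.1.** *Under (A7), with $q=2$, $\operatorname{tr}\operatorname{Cov}\big(\sum_{k=1}^n\mathcal R_k\big)=o(n)$.*

*Proof.* Here $H=-A^{-1}(\alpha^{-1}\theta+\chi)$ with $\chi=\chi_0+\chi_1\theta$, so
$$R=\theta-A^{-1}\big[Pf+P\chi-\chi+\alpha P(\chi_1f)\big].$$
This is Lipschitz in $\theta$, with a constant in $\mathcal G$. Enlarge $G$ in (A7) so that it dominates this constant and $L$. Write $\mathsf A(x)=\partial f(0,x)$, so that $\pi(\mathsf A)=A$.

Fix $0<\delta<\min\{\rho/4,(1-\rho)/2\}$. For large $k$, let $J=\lceil k^{\rho/2}\rceil$ and $\ell=J\lceil k^{\rho/2+\delta}\rceil$. Then $\ell\sim k^{\rho+\delta}=o(k)$. We show that $\mathcal R_k$ is nearly a function of the last $\ell$ noise variables.

*Step 1: a likely event.* Split $[k-\ell,k]$ into blocks $[j,j+J]$. Let $\Omega_k$ be the event on which $\|\mathcal R_k\|\le1$ and, for every $i\in[k-\ell,k]$ and every block,
$$\|\theta_i\|\le k^{\delta-\rho/2},\qquad G(\Phi_i)\le k^\delta,\qquad\Big\|\sum_{l=j+1}^{j+J}(\mathsf A(\Phi_l)-A)\Big\|\le k^\delta\sqrt J .$$
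The block sums are $O_*(\sqrt J)$ uniformly in $j$, by Poisson's equation and Burkholder's inequality. Markov's inequality with a large exponent, and a union bound, give $\mathsf P(\Omega_k^c)=O(k^{-s})$ for every $s$.

*Step 2: contraction.* Let $\theta_i'$ follow (1) with the same noise, starting from $\theta'_{k-\ell}=0$. Put $e_i=\theta_i-\theta_i'$. Work on $\Omega_k$, and suppose that $\|e_j\|_M\le\|e_{k-\ell}\|_M$ at the start of a block.

By (A2), throughout the block,
$$\|e_i-e_j\|\le\big((1+2\alpha_kk^\delta)^J-1\big)\|e_j\|=O(k^{\delta-\rho/2})\|e_j\|.$$
Both $\theta_i$ and $\theta'_i$ are therefore $O(k^{\delta-\rho/2})$, and (A7) gives
$$f(\theta_i,\Phi_{i+1})-f(\theta_i',\Phi_{i+1})=\mathsf A(\Phi_{i+1})e_j+O(k^{2\delta-\rho/2})\|e_j\| .$$
Also $\alpha_{i+1}=\alpha_k(1+O(\ell/k))$. Summing over the block,
$$e_{j+J}=(I+\alpha_kJA)e_j+\alpha_kJ\,O\big(k^{\delta-\rho/4}+k^{2\delta-\rho/2}+k^{\rho+2\delta-1}\big)\|e_j\| .$$
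All three exponents are negative. By (10), $\|e_{j+J}\|_M\le(1-\lambda\alpha_kJ/2)\|e_j\|_M$ for large $k$. Induction over the blocks gives $\|e_k\|\le K\exp(-\lambda\alpha_0k^\delta/2)$ on $\Omega_k$.

*Step 3: decorrelation.* Let $\mathcal R_k'$ be the projection of $R(\alpha_{k+1},\theta_k',\Phi_k)$ onto the unit ball. Then $\|\mathcal R_k-\mathcal R'_k\|$ is at most $k^\delta\|e_k\|$ on $\Omega_k$, and at most $1+\|\mathcal R_k\|$ elsewhere. Hence $\|\mathcal R_k-\mathcal R_k'\|_2=O(k^{-3})$.

The variable $\mathcal R_k'$ is a function of $\Phi_{k-\ell+1},\dots,\Phi_k$. So $\mathsf E[\mathcal R_k'\mid\mathcal F_{k-\ell}]=g_k(\Phi_{k-\ell})$, with $\|g_k\|\le1$. Prop. 2.1 gives
$$\big\|\mathsf E[\mathcal R'_k\mid\mathcal F_{k-2\ell}]-\pi(g_k)\big\|\le\min\{2,\,K\varrho^\ell e^{V(\Phi_{k-2\ell})}\},$$
and the right side has $L_2$ norm $O(\varrho^{\ell/2})$.

Consequently, $\operatorname{Cov}(\mathcal R_j,\mathcal R_k)=O(k^{-3})$ for $j\le k-2\ell$. For $k-2\ell<j\le k$, the covariance is $O(\alpha_k^2)$ by Cauchy–Schwarz. Summing over all pairs gives $O(\sum_{k\le n}k^{\delta-\rho})=o(n)$. ∎

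## D Asymptotic Statistics for Extrapolated Averaging

For $0\le j\le m$, let $s_{n,j}=(\sum_{k\le n}\alpha_k^{2j})^{1/2}$. Each $s_{n,j}$ tends to infinity, because $2j\rho\le1$. Define
$$\varphi_{n,k}=(\alpha_k^j/s_{n,j})_{0\le j\le m},\qquad \Gamma_n=\sum_{k\le n}\varphi_{n,k}\varphi_{n,k}^\intercal,\qquad \mathbf e_0=(1,0,\dots,0)^\intercal .$$

**Lemma D.1.** *$\Gamma_n$ converges to a positive definite matrix $\Gamma$, and $[\Gamma^{-1}]_{00}=\prod_{j=1}^m\big((1-j\rho)/(j\rho)\big)^2$.*

*Proof.* Put $x_j=\frac12-j\rho$. If $x_m>0$, comparison with integrals gives $\Gamma_{ij}=2\sqrt{x_ix_j}/(x_i+x_j)$. Cauchy's determinant formula gives
$$\det\Gamma=\prod_{0\le i<j\le m}\Big(\frac{x_i-x_j}{x_i+x_j}\Big)^2>0 .$$
The same formula applies after deleting row and column $0$. The ratio of the two determinants is $\prod_{j\ge1}\big((x_0+x_j)/(x_0-x_j)\big)^2$, as claimed.

If $x_m=0$, then $s_{n,m}^2\sim\alpha_0^{2m}\log n$. The off-diagonal entries in row $m$ tend to zero, and the diagonal entry is one. The preceding computation applies to the remaining block, and the factor $j=m$ in the product equals one. ∎

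*Proof of Thm. 2.3.* The normal equations for (6) give
$$\sqrt n\,\theta^{\rm EX}_n=\sum_ka_{n,k}\theta_k,\qquad a_{n,k}=\mathbf e_0^\intercal\Gamma_n^{-1}\varphi_{n,k}.$$
These weights satisfy
$$\sum_ka_{n,k}\alpha_k^j=0\quad(1\le j\le m),\qquad \sum_ka_{n,k}^2=[\Gamma_n^{-1}]_{00}.$$
Each coordinate of $\varphi_{n,k}$ is positive and monotone in $k$, with maximum $O(1/s_{n,j})$. Since $\Gamma_n^{-1}$ is bounded, the weights meet the conditions of Lemma A.2.

Substitute (16). The terms $\beta_j\alpha_k^j$ with $j\le m$ cancel. Any remaining term of $\beta$ has $j\rho>1/2$. Hence, for some $\delta>0$,
$$\mathcal S_k':=\mathcal S_k+\sum_{m<j<q/2}\beta_j\alpha_k^j=O_*(k^{-1/2-\delta}).$$

For each $0\le j\le m$, the following three sums are $o(s_{n,j})$ in $L_2$.

- The sum $\sum_k\alpha_k^j\mathcal M_{k+1}$ has squared norm $O(\sum_k\alpha_k^{2j+1})=o(s_{n,j}^2)$.
- By summation by parts, $\sum_k\alpha_k^j(\mathcal T_k-\mathcal T_{k+1})$ has norm $O(n^{\rho/2})$ if $j=0$, and $O(1)$ if $j\ge1$.
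- For $\sum_k\alpha_k^j\mathcal S'_k$, Cauchy–Schwarz bounds the part with $k>k_0$ by $Ks_{n,j}k_0^{-\delta}$. The remaining part is bounded in $n$, and $k_0$ is arbitrary.

Therefore, in $L_2$,
$$\sqrt n\,\theta_n^{\rm EX}=-A^{-1}\sum_ka_{n,k}\mathcal W_{k+1}+\sum_ka_{n,k}\mathcal R_k+o(1).$$

If $q\rho>1$, the argument for $\mathcal S_k'$ applies to $\mathcal R_k$ too, and $m=\lfloor1/(2\rho)\rfloor$. Lemmas A.2 and D.1 then give (ii), and with it (i).

If $q\rho\le1$, then $(j+q/2)\rho<1$ for every $j\le m$, so $\sum_k\alpha_k^{j+q/2}=O(n\alpha_n^{j+q/2})$. Since $s_{n,j}\ge\sqrt n\,\alpha_n^j$, we get $\|\sum_ka_{n,k}\mathcal R_k\|_2=O(\sqrt n\,\alpha_n^{q/2})$. This proves (i). ∎

## E Lower Bounds

**Lemma E.1.** *Consider the recursions*
$$u_{k+1}=u_k+\alpha_{k+1}(-u_k+\xi_{k+1}),\qquad v_{k+1}=v_k+\alpha_{k+1}(-v_k+\epsilon_{k+1}-\epsilon_k),$$
*with $u_0=0$ and $v_0$ deterministic. Then $u_k$ is centered Gaussian, with variance $\sigma_k^2\sim\alpha_k/2$. The variables $\epsilon_kv_k/\alpha_k$ are uniformly bounded and converge to $1$ in $L_2$.*

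*Proof.* We use $\alpha_k/\alpha_{k+1}=1+o(\alpha_k)$, together with an elementary consequence of $\sum\alpha_k=\infty$: if $y_{k+1}=(1-(2+o(1))\alpha_k)y_k+(\mu+o(1))\alpha_k$, then $y_k\to\mu/2$.

Since $\sigma_{k+1}^2=(1-\alpha_{k+1})^2\sigma_k^2+\alpha_{k+1}^2$, this applies to $\sigma_k^2/\alpha_k$ with $\mu=1$.

Next let $e_k=v_k/\alpha_k-\epsilon_k$ for $k\ge1$. Then
$$e_{k+1}=(1-\delta_k)e_k-\delta_k\epsilon_k,\qquad \delta_k=1-(1-\alpha_{k+1})\alpha_k/\alpha_{k+1}\sim\alpha_k .$$
For large $k$ this is a convex combination, so $e_k$ is uniformly bounded. As $e_k$ is independent of $\epsilon_k$, we have $\mathsf E[e_{k+1}^2]=(1-\delta_k)^2\mathsf E[e_k^2]+\delta_k^2$. The case $\mu=0$ gives $\mathsf E[e_k^2]\to0$. ∎

*Proof of Thm. 2.4.* Let $r_k=\epsilon_k\sin v_k$ in (7), and $r_k=1-e^{-\|v_k\|^2}$ in (8). Put $\psi_k=(1,r_k,\dots,r_k^m)^\intercal$.

Reveal to the estimator the noise that drives $v$, together with
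$$Y_{k+1}=c^\intercal\psi_k+\xi_{k+1},\qquad0\le k<n .$$
The trajectory is a function of these data that does not involve $c$. The design $\{\psi_k\}$ is independent of $\{\xi_k\}$, and its law does not depend on $c$. So this is a Gaussian linear regression, with likelihood $p_c$ and Fisher information $\mathcal I_n=\sum_{k<n}\mathsf E[\psi_k\psi_k^\intercal]$.

Draw $c$ from a smooth density $\nu$, compactly supported in $\mathsf C$, with finite information matrix $\mathcal I_\nu$. The score $S=\nabla_c\log(\nu p_c)$ satisfies $\mathsf E[SS^\intercal]=\mathcal I_n+\mathcal I_\nu$.

Any estimator $\hat c_0$ of the last coordinate of $\theta^*_c$ may be truncated to a bounded one without increasing its risk. Integration by parts in $c$ then gives $\mathsf E[(\hat c_0-c_0)S]=\mathbf e_0$. By Cauchy–Schwarz we obtain the van Trees bound [7],
$$\mathsf R_n(\mathsf C)\ge n\,[(\mathcal I_n+\mathcal I_\nu)^{-1}]_{00}.\tag{18}$$

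(i) By Lemma E.1, $\mathsf E[r_k^i]\sim\alpha_k^i$ for each $i$. Moreover, $\sum_k\alpha_k^i=\infty$ for $i\le2m$. With $D_n=\operatorname{diag}(s_{n,j})$, it follows that $D_n^{-1}(\mathcal I_n+\mathcal I_\nu)D_n^{-1}\to\Gamma$. Since $s_{n,0}^2=n$, the right side of (18) tends to $[\Gamma^{-1}]_{00}=\kappa(\rho)$.

For the upper bound, note that $\theta_n^{\rm EX}-\theta_c^*$ is affine in $c$. Its scaled MSE is thus a polynomial in $c$ of degree at most two. By Thm. 2.3, these polynomials converge pointwise to $\kappa(\rho)$. Hence they converge uniformly on bounded sets.

(ii) Here $N^2\|v_k\|^2/\sigma_k^2$ is chi-squared with $N$ degrees of freedom. Therefore
$$\mathsf E[r_k^i]\sim\mu_i\Big(\frac{\alpha_k}{2N}\Big)^i,\qquad \mu_i=\prod_{l=0}^{i-1}(1+2l/N).$$
Take $D_n=\operatorname{diag}((2N)^{-j}s_{n,j})$. The normalized information then converges to the matrix with entries $\mu_{i+j}\Gamma_{ij}$. As $N\to\infty$, this matrix tends to $\Gamma$, and $\operatorname{tr}(\Sigma^{\rm PR})\to1$. The claim follows from (18) for large $N$. ∎

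*Proof of Thm. 2.5.* In the model (9) we have $\alpha_1=1$, so $w_1=\zeta_1$ and $|v_1|\le2$. By convexity, $|v_k|\le2$ for all $k\ge1$, and the term $(|v|-2)^+$ never acts again.

Put $g_k=\min\{|v_k|,|u_k|^q,1\}$. By induction, $w_k=\zeta_1a_k$, where $a_1=1$ and
$$a_{k+1}=a_k\Big(1+\alpha_{k+1}\big(\tfrac14\gamma_k-\tfrac1{16}\big)\Big),\qquad \gamma_k=\operatorname{sgn}(\epsilon_kv_k)\min\{1,g_k/a_k\}.$$
The multiplier lies in $[1/2,3/2]$, so $a_k\ge2^{-k}$. Also $a_{k+1}\le(1-\alpha_{k+1}/16)a_k+\alpha_{k+1}/4$, so $a_k\le4$. The sequence $\{a_k\}$ is independent of $\zeta_1$. Hence
$$\operatorname{Var}(w_n^{\rm PR})=\mathsf E\Big[\Big(\frac1n\sum_{k\le n}a_k\Big)^2\Big]\ge\Big(\frac1n\sum_{k\le n}\mathsf E[a_k]\Big)^2.\tag{19}$$

By Lemma E.1 and $q\ge2$, there is $\delta>0$ such that the event
$$E_k=\{\epsilon_kv_k>0,\ g_k\ge\delta\alpha_k^{q/2}\}$$
has probability at least $7/8$ for all large $k$. Let $p_k=\mathsf P\{a_k>\delta\alpha_k^{q/2}\}$.

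On $E_k$ we have $\gamma_k\ge0$, with $\gamma_k=1$ if also $a_k\le\delta\alpha_k^{q/2}$. Elsewhere, $\gamma_k\ge-1$. Thus $\mathsf E[\gamma_k]\ge\frac34-p_k$. Using $\log(1+t)\ge t-t^2$ for $|t|\le1/2$, we find for large $k$ that
$$\mathsf E[\log a_{k+1}]-\mathsf E[\log a_k]\ge\tfrac14\alpha_{k+1}\big(\tfrac12-p_k\big)-\alpha_{k+1}^2 .$$
Each $\mathsf E[\log a_k]$ is finite and at most $\log4$. Summation therefore gives
$$\sum_{k\le n}\alpha_{k+1}p_k\ge\big(\tfrac12-o(1)\big)\frac{n^{1-\rho}}{1-\rho}.$$

Choose $\tau$ with $\tau^{1-\rho}=1/4$. The indices $k\le\tau n$ contribute at most $\frac14n^{1-\rho}/(1-\rho)$ to the left side. For the other indices, $\alpha_{k+1}\le(\tau n)^{-\rho}$. It follows that $\sum_{k\le n}p_k\ge cn$ for some $c>0$ and all large $n$.

Finally, $\mathsf E[a_k]\ge\delta\alpha_n^{q/2}p_k$ for $k\le n$. So (19) gives $\operatorname{Var}(w_n^{\rm PR})\ge c^2\delta^2\alpha_n^q$ for all large $n$. ∎
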